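\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\All}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{prob}[prop]{Problem}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Completeness of Shannon-type inequalities]{Shannon-Type Inequalities are Complete for Marginal Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

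\begin{abstract}
Shannon-type entropic inequalities are necessary conditions for a family of marginals to come from a joint distribution. We prove that they become sufficient once the data are processed classically, each variable being replaced by a finite list of functions of itself and of a shared random seed. This holds in every marginal scenario and for any number of outcomes. In particular, every Bell inequality is a Shannon-type inequality for the processed variables, under the sole constraint that the seed is independent of the data. For marginal problems with conditional independence constraints, such as Bayesian networks with hidden variables, Shannon-type inequalities for shuffled samples of size $m$ form a complete hierarchy with error $O(\log m/m)$. Both results follow from a representation theorem which extracts a probability distribution from a polymatroid. Its proof runs protocols from secure computation inside the polymatroid. A quantum example shows that completeness fails if only one function of each variable is allowed. We close with some open problems.
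\end{abstract}

\maketitle

\section{Introduction}

Entropic inequalities are a standard tool for marginal problems, and they are usually regarded as a coarse one. This paper is about how much they really miss. We first describe the question by an example.

\subsection*{Marginal problems.} Take three fair bits $A_1,A_2,A_3$, any two of which can be inspected together, but never all three. Suppose that inspection always shows
\begin{equation}
\label{threebits}
A_1=A_2,\qquad A_2=A_3,\qquad A_1\neq A_3 .
\end{equation}
The three pair distributions agree on their overlaps. Still, no distribution of the triple has them as marginals, since no assignment of values satisfies~\eqref{threebits}. Such a family of marginals is called \emph{contextual}, and to recognize contextual families is the \emph{marginal problem}~\cite{Vorob}. Bell nonlocality and Kochen--Specker contextuality are special cases~\cite{AB,Fine}. If the joint distribution must also obey given conditional independence relations, one obtains the problem of testing a causal model.

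\subsection*{Entropic inequalities.} Monotonicity and submodularity of entropy imply that three jointly distributed variables satisfy
\begin{equation}
\label{triangle}
H(A_1A_3)+H(A_2)\leq H(A_1A_2)+H(A_2A_3).
\end{equation}
Linear consequences of these two properties are called \emph{Shannon-type inequalities}. Since~\eqref{triangle} can be evaluated on the given marginals, a violation proves contextuality. This idea is due to Braunstein and Caves~\cite{BC}. Fritz and Chaves~\cite{FC,CF} turned it into a general method, in which one asks whether the given entropies extend to a polymatroid. Independence constraints are linear in this method, and it has since been widely used for causal structures; see~\cite{WCreview} for a review.

The method does not detect~\eqref{threebits}, whose entropies are those of three equal bits. But now toss two further fair bits $R_0,R_1$, and replace each $A_i$ by $R_{A_i}$. This operation cannot create contextuality. Afterwards the first two pairs are still equal, the third pair is independent, and~\eqref{triangle} is violated. So the natural question about the strength of the method is the following.

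\begin{prob}
\label{mainprob}
Can every contextual family of marginals be made to violate a Shannon-type inequality by local processing with shared randomness?
\end{prob}

Chaves~\cite{Chaves} discovered this effect and gave a positive answer for \emph{binary} variables on a \emph{cycle}. He asked what happens with more outcomes, with more parties, and with independence constraints as in bilocality. Particular multipartite and state-independent examples were treated in~\cite{CLG,RKK}. Later evidence was negative. Weilenmann and Colbeck~\cite{WCline} showed that, without post-selection, entropy vectors cannot certify nonclassicality in the Bell causal structure. Vilasini and Colbeck~\cite{VC} studied processing within the Bell scenario with two settings and three outcomes, and conjectured from numerical evidence that some nonlocal boxes there cannot be detected. For causal models, the inflation technique is known to be complete~\cite{NW}, but it works with probabilities. We know of no earlier completeness theorem for the entropic method in general scenarios.

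Auxiliary variables have also been used to encode probabilities. Thakor, Chan and Grant~\cite{TCG} showed that a distribution is determined by the entropies of sufficiently many of its functions, and Li~\cite{Li} expressed events and their probabilities through independence relations. These characterizations concern actual random variables. The difficulty in problem~\ref{mainprob} is that one must exclude all polymatroids, and these need not come from random variables at all~\cite{ZY}.

\subsection{Results and structure of this paper.} We answer problem~\ref{mainprob} positively in every marginal scenario. The processing, defined in section~\ref{processing}, replaces each variable by \emph{several} functions of that variable and of a shared seed.

Sections~\ref{gluing} and~\ref{representation} contain the main work. We show that a polymatroid on these local functions, subject to a few evident conditions, extends to all joint functions of the variables. We then show that it determines a joint probability distribution, whose entropies bound it from both sides (theorem~\ref{rep}).

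Section~\ref{completeness} deduces completeness (theorem~\ref{main}). One finite processing, depending only on the alphabets, decides all marginal problems when the seed is required to be independent of the data. Repeating the processing removes even that requirement. Every Bell inequality arises from a Shannon-type inequality in this way, and real-valued variables are covered too.

Section~\ref{independence} proves completeness under arbitrary conditional independence constraints (theorem~\ref{cithm}). Here a hierarchy of tests is used, and we bound its rate of convergence. On fixed alphabets, the same hierarchy recovers all non-Shannon-type inequalities.

Section~\ref{splitting} shows that several functions per variable are needed. We give a quantum box which satisfies every entropic inequality after every local processing within its own scenario. Section~\ref{open} lists open problems.

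These results concern what Shannon's inequalities can prove. Our seeds are very large, and we do not obtain a fast algorithm.

\subsection{Notation and conventions.} Logarithms have base $2$, and $[n]=\{1,\dots,n\}$. Except in corollary~\ref{continuous}, the variable $A_i$ has a finite alphabet $O_i$. We put $A_S=(A_i)_{i\in S}$ and $O_S=\prod_{i\in S}O_i$, and write $A$ and $O$ when $S=[n]$. The marginal of a distribution $Q$ on $O_S$ is $Q_S$. The indicator of a statement is $\mathbf 1[\cdots]$. In arguments of entropies and polymatroids, and next to the arrow defined below, juxtaposition and commas denote unions of sets of variables.

\section{Local processing of marginal models}
\label{processing}

We use the terminology of~\cite{FC}. A \emph{marginal scenario} is a non-empty family $\M\subseteq 2^{[n]}$ closed under subsets, whose members we call \emph{contexts}. A \emph{marginal model} $P$ consists of distributions $P_S$ on $O_S$, for $S\in\M$, which are compatible under marginalization. It is \emph{non-contextual} if some distribution $Q$ on $O$ has $Q_S=P_S$ for all $S\in\M$.

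A \emph{polymatroid} is a monotone submodular function $f$ on the subsets of a finite set, with $f(\emptyset)=0$. A linear inequality is \emph{Shannon-type} if all polymatroids satisfy it. Since polymatroids form a polyhedral cone, a function on the contexts of a scenario extends to a polymatroid if and only if it satisfies all Shannon-type inequalities involving only contexts. We write
$$
f(X|Y)=f(XY)-f(Y),\qquad I_f(X:Y|T)=f(X|T)-f(X|YT),
$$
and $X\to Y$ if $f(Y|X)=0$. The chain rule, the transitivity of $\to$, and the fact that conditioning decreases $f$ hold for all polymatroids. So does the implication
\begin{equation}
\label{common}
TX\to Z,\quad TY\to Z,\quad I_f(X:Y|T)=0\qquad\Longrightarrow\qquad T\to Z,
\end{equation}
since its first two hypotheses give $f(Z|T)\leq I_f(X:Y|T)$.

\subsection{The processed model}

\begin{defn}
A \emph{seed} is a uniform random element $\Lambda$ of a finite set $\Omega$. A \emph{variable over $\Omega$} is a function of $(a,\lambda)\in O\times\Omega$, taken up to relabelling of its values. It is \emph{at site $i$} if it depends only on $(a_i,\lambda)$, and \emph{local} if it is at some site. A \emph{seed variable} depends only on $\lambda$, and so is at every site. The finite set of local variables is $\Loc(\Omega)$, and that of all variables is $\All(\Omega)$.
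\end{defn}

\begin{defn}
The \emph{processed scenario} $\M^\Omega$ has ground set $\Loc(\Omega)$. A subset is a context if, for some $S\in\M$, each of its members is a seed variable or is at a site in $S$. The \emph{processed model} $P^\Omega$ gives this subset the distribution obtained by drawing $A_S$ from $P_S$ and $\Lambda$ independently. We write $h_P^\Omega:\M^\Omega\to\R$ for its entropies.
\end{defn}

Whoever observes $A_i$ and knows the seed can compute all variables at site $i$. No new measurement is involved, and if $P$ is non-contextual, then so is $P^\Omega$.

\begin{ex}
Let $R$ be a seed variable which is a fair bit. For $S\subseteq[n]$ and $a\in O_S$, define the linear functional
\begin{equation}
\label{pi}
\pi_{S,a}(f)=f\bigl(R\;\big|\;A_S,\ (R\cdot\mathbf 1[A_i\neq a_i])_{i\in S}\bigr).
\end{equation}
If $S\in\M$, it involves only contexts. The condition reveals $R$ unless $A_S=a$, in which case it says nothing about $R$. Hence
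\begin{equation}
\label{piP}
\pi_{S,a}(h_P^\Omega)=P_S(a).
\end{equation}
\end{ex}

So the processed entropies contain the probabilities. Our task is to show that the polymatroid axioms force the numbers $\pi_{S,a}(f)$ to be the marginals of a single distribution.

\subsection{Admissible polymatroids}

\begin{defn}
A polymatroid $f$ on $\Loc(\Omega)$ is \emph{admissible} if it has the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item If $Z,X_1,\dots,X_k$ are at the same site, and $Z$ is a function of $X_1,\dots,X_k$ identically on $O\times\Omega$, then $X_1\dots X_k\to Z$.
\item If a local variable $X$ is uniformly distributed on its $d$ values for every fixed $a\in O$, then $f(X)\leq\log d$.
\item $f(Y)=H(Y)$ for every seed variable $Y$.
\item $I_f(A:\Lambda)=0$.
\end{enumerate}
A polymatroid on $\All(\Omega)$ is admissible if it is so for the system with a single site of alphabet $O$.
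\end{defn}

\begin{rem}
\label{automatic}
For any distribution $Q$ on $O$, let $H_Q$ denote entropy when $A$ has distribution $Q$ and $\Lambda$ is independent of $A$. Then $H_Q$ is admissible. Moreover, (A1)--(A3) each concern one site at a time. If $\M$ contains all singletons, they therefore involve only contexts, and every $h_P^\Omega$ satisfies them, with equality in (A2).
\end{rem}

By (A1), we have $A\Lambda\to X$ for every local $X$, and a set of variables at one site can be treated as a single variable. By (A3) and (A4), seed variables satisfy
\begin{equation}
\label{seed}
f(Y|A)=H(Y).
\end{equation}

We will often enlarge $\Omega$ to a product $\Omega\times\Omega'$. Functions of the second factor are called \emph{fresh}. We say that a statement holds \emph{with fresh randomness} if there is a finite $\Omega'$ such that it holds for every admissible polymatroid over $\Omega\times\Omega'$. The set $\Omega'$ never depends on the polymatroid. Since admissibility passes to restrictions, finitely many such statements can be combined.

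Our basic tool is that one-time pads work in every admissible polymatroid.

\begin{lem}
\label{pad}
Enlarge the seed $\Lambda\in\Omega$ by independent uniform elements $\Theta_1,\dots,\Theta_k$ of finite abelian groups $G_1,\dots,G_k$. Let $T_j=X_j+\Theta_j$, where $X_j$ is a $G_j$-valued local variable not depending on $\Theta_j,\dots,\Theta_k$, and let $T=T_1\dots T_k$. Then every admissible $f$ satisfies
$$
f(T)=\sum_j\log|G_j|,\qquad f(X|T)=f(X)\quad\textrm{for all }X\subseteq\Loc(\Omega).
$$
\end{lem}

\begin{proof}
By (A1), we have $A\Lambda\Theta_1\dots\Theta_{j-1}\to X_j$ and $X_jT_j\to\Theta_j$. Hence $A\Lambda T\to\Theta_1\dots\Theta_k$. By (A2) and~\eqref{seed},
$$
\sum_j\log|G_j|\geq f(T)\geq f(T|A\Lambda)\geq f(\Theta_1\dots\Theta_k|A\Lambda)=\sum_j\log|G_j| .
$$
This gives the first claim, and also $I_f(X:T)\leq I_f(A\Lambda:T)=0$.
\end{proof}

\section{Gluing sites}
\label{gluing}

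Condition (A1) speaks only about functional dependences within one site. We now show that the dependences across sites follow from it.

\subsection{Dependences across two sites}

The proof of the next lemma uses the masked multiplication familiar from secure computation~\cite{Beaver,IK}. The point is that each step must be justified at a single site.

\begin{lem}
\label{twosite}
Let $X,Y,Z$ be variables over $\Omega$, with $X$ at site $1$, $Y$ at site $2$, and $Z$ at site $1$ or $2$. Suppose that $Z=\varphi(X,Y)$ identically on $O\times\Omega$. Then, with fresh randomness, $XY\to Z$.
\end{lem}

\begin{proof}
By symmetry, let $Z$ be at site $1$. By (A1), it is enough to treat the indicators of the values of $Z$, so let $Z$ and $\varphi$ take values in $\F_2$. After adding two bits to the seed, we may assume that $4$ divides $|\Omega|$. Add four more fair bits $\rho_1,\rho_2,\sigma_1,\sigma_2$, and call the resulting set $\Omega_1$.

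Let $\U$ and $\V$ be the vector spaces of $\F_2$-valued functions on $O_1\times\Omega_1$ and on $O_2\times\Omega_1$. Their elements are variables at sites $1$ and $2$, and $u\cdot v$ denotes the pointwise product. As further independent fresh randomness, take uniformly random linear forms $r$ on $\U$ and $s$ on $\V$, and uniformly random bilinear forms $t,t'$ on $\U\times\V$. Define random linear and bilinear forms by
\begin{align*}
T_1(u)&=u+r(u), & T_3(u,v)&=u\cdot s(v)+t(u,v),\\
T_2(v)&=v+s(v), & T_4(u,v)&=r(u)\cdot T_2(v)+t'(u,v).
\end{align*}
The variables $T_1,T_3$ are at site $1$, and $T_2,T_4$ are at site $2$. Let $T$ be the set of all four. By lemma~\ref{pad},
\begin{equation}
\label{harmless}
f(\,\cdot\,|T)=f\quad\textrm{on subsets of }\Loc(\Omega_1).
\end{equation}
Regard $K=t+t'$ as a linear form on $\U\otimes_{\F_2}\V$. Every $K(\xi)$ is a seed variable, and direct expansion gives
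\begin{equation}
\label{beaver}
K(u\otimes v)+u\cdot v=T_1(u)\cdot T_2(v)+T_3(u,v)+T_4(u,v).
\end{equation}
By (A1), the set $\Null=\{\xi\in\U\otimes\V : T\to K(\xi)\}$ is a linear subspace. We proceed in four steps.

\smallskip
\noindent\textbf{Step 1:} \emph{For all $u\in\U$ and $v\in\V$, we have $T,u,v\to K(u\otimes v)$.}

Apply (A1) five times:
\begin{align*}
u,T_1&\to r(u), & u,s(v),T_3&\to t(u,v) &&\textrm{at site }1,\\
v,T_2&\to s(v), & r(u),T_2,T_4&\to t'(u,v) &&\textrm{at site }2,
\end{align*}
and finally $t(u,v),t'(u,v)\to K(u\otimes v)$.

\smallskip
\noindent\textbf{Step 2:} \emph{If $u$ or $v$ is a seed variable, then $K(u\otimes v)+u\cdot v$ is local and $T\to K(u\otimes v)+u\cdot v$. If in addition $u\cdot v=0$, then $u\otimes v\in\Null$.}

Each of the four variables on the right of~\eqref{beaver} is determined by $T$. If $v$ is a seed variable, then so are $T_2(v)$ and $T_4(u,v)$. All four variables are then at site $1$, and (A1) applies. If $u$ is a seed variable, then so are $T_1(u)$ and $T_3(u,v)$, and all four are at site $2$.

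\smallskip
\noindent\textbf{Step 3:} \emph{Let $\lambda\neq\lambda'$ in $\Omega$. If $u\in\U$ and $v\in\V$ are variables over $\Omega$, with $u$ vanishing unless $\Lambda=\lambda$ and $v$ vanishing unless $\Lambda=\lambda'$, then $u\otimes v\in\Null$.}

Divide $\Omega$ into four equal parts with $\lambda$ and $\lambda'$ in different parts. This gives two independent fair bits $e_1,e_2:\Omega\to\F_2$ with $e_j(\lambda)=1$ and $e_j(\lambda')=0$. For $j=1,2$, put
$$
u_j=u+e_j\cdot\rho_j=e_j\cdot(u+\rho_j),\qquad
v_j=v+(1+e_j)\cdot\sigma_j=(1+e_j)\cdot(v+\sigma_j).
$$
Then
$$
u_j\otimes v_j-u\otimes v=u\otimes\bigl((1+e_j)\cdot\sigma_j\bigr)+(e_j\cdot\rho_j)\otimes v_j .
$$
In both terms on the right, one factor is a seed variable and the product of the factors is zero. By step 2, both lie in $\Null$. The set $D_j=\{e_j,\ u+\rho_j,\ v+\sigma_j\}$ determines $u_j$ and $v_j$ by (A1). With step 1, we conclude that
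$$
TD_j\to K(u\otimes v)\qquad\textrm{for }j=1,2 .
$$
Now $f(D_j)\leq3$ by (A2). Lemma~\ref{pad}, applied to the four padded bits, gives $f(D_1D_2)=4+f(e_1,e_2)=6$. Hence $I_f(D_1:D_2)=0$, and $I_f(D_1:D_2|T)=0$ by~\eqref{harmless}. The claim follows from~\eqref{common}.

\smallskip
\noindent\textbf{Step 4:} \emph{If $u^k\in\U$ and $v^k\in\V$ are finitely many variables over $\Omega$ with $\sum_k u^k\cdot v^k=0$ identically, then $\sum_k u^k\otimes v^k\in\Null$.}

Let $\delta_{a_i,\lambda}=\mathbf 1[A_i=a_i,\ \Lambda=\lambda]$. By bilinearity,
$$
\sum_k u^k\otimes v^k=\sum_{a_1,\lambda,a_2,\lambda'}\Bigl(\sum_k u^k(a_1,\lambda)\,v^k(a_2,\lambda')\Bigr)\,\delta_{a_1,\lambda}\otimes\delta_{a_2,\lambda'} .
$$
For $\lambda=\lambda'$ the coefficient vanishes by assumption. For $\lambda\neq\lambda'$ the tensor lies in $\Null$ by step 3.

\smallskip
To finish, note that $Z=\sum_x\mathbf 1[X=x]\cdot\varphi(x,Y)$, where $\varphi$ is extended arbitrarily to all pairs of values. By step 4,
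$$
Z\otimes1+\sum_x\mathbf 1[X=x]\otimes\varphi(x,Y)\in\Null .
$$
Applying step 1 to each term of the sum gives $TXY\to K(Z\otimes1)$. Step 2 gives $T\to K(Z\otimes1)+Z$. So $TXY\to Z$ by (A1), and~\eqref{harmless} yields $XY\to Z$.
\end{proof}

\subsection{Extension to all variables}

We next represent a joint function of two sites by its encoding in the private simultaneous messages protocol of Feige, Kilian and Naor~\cite{FKN}. Lemma~\ref{pad} makes this protocol private inside the polymatroid, and lemma~\ref{twosite} makes it correct.

\begin{prop}
\label{glue}
Fix $\Omega$. With fresh randomness, the restriction of every admissible polymatroid to $\Loc(\Omega)$ extends to an admissible polymatroid on $\All(\Omega)$.
\end{prop}

\begin{proof}
For $n=1$ there is nothing to prove. For $n\geq2$, consider the \emph{merged system}, in which sites $1$ and $2$ are replaced by one site with alphabet $O_1\times O_2$. We show that, for every $\Omega$ and with fresh randomness, the restriction of an admissible $f$ to $\Loc(\Omega)$ extends to an admissible polymatroid $f'$ of the merged system over $\Omega$. The proposition then follows by induction on $n$: apply this claim to the enlarged seed which the merged system requires.

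Identify $O_1$ with $\Z_d$. For each of the finitely many variables $Z$ over $\Omega$ at the merged site, identify its range with a cyclic group $G_Z$. Take a fresh uniform $s\in\Z_d$ and fresh uniform tables $r_Z:\Z_d\to G_Z$, all independent. Define
$$
T_0=A_1+s,\qquad T_Z(j)=Z(j-s,A_2,\Lambda)+r_Z(j)\quad(j\in\Z_d),\qquad K_Z=r_Z(T_0).
$$
The variables $T_0$ and $K_Z$ are at site $1$, and the table $T_Z$ is at site $2$. They satisfy the identity
\begin{equation}
\label{fkn}
Z+K_Z=T_Z(T_0).
\end{equation}
For the remaining local variables $Z$, put $K_Z=Z$. Let $T$ consist of $T_0$ and all $T_Z$. For a set $X$ of local variables of the merged system, define
$$
f'(X)=f\bigl((K_Z)_{Z\in X}\,\big|\,T\bigr).
$$
This is a polymatroid. Add enough further randomness for lemma~\ref{twosite} to apply to all variables over the seed $(\Lambda,s,(r_Z)_Z)$.

If $Z$ is at site $1$ or $2$, then~\eqref{fkn} and lemma~\ref{twosite} give $TK_Z\to Z$ and $TZ\to K_Z$. For $X\subseteq\Loc(\Omega)$ we therefore have $f'(X)=f(X|T)=f(X)$, by lemma~\ref{pad}. So $f'$ extends the restriction of $f$. In particular it satisfies (A3), and it satisfies (A1) and (A2) at the sites $3,\dots,n$.

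Suppose that $Z=\varphi(Z_1,\dots,Z_k)$ at the merged site. By~\eqref{fkn}, $K_Z$ is identically a function of $T_0,K_{Z_1},\dots,K_{Z_k}$ at site $1$ and of $T_Z,T_{Z_1},\dots,T_{Z_k}$ at site $2$. Lemma~\ref{twosite} gives $f'(Z|Z_1\dots Z_k)=0$, which is (A1). Since $K_Z$ is uniform on $G_Z$ for every $a$, we have $f'(Z)\leq f(K_Z)\leq\log|G_Z|$, which gives (A2). Finally, by (A1), the single variable $(A_1,A_2)$ and the set $\{A_1,A_2\}$ determine each other under $f'$. So (A4) passes from $f$ to $f'$.
\end{proof}

\section{From polymatroids to probabilities}
\label{representation}

The following theorem is the source of all our completeness results.

\begin{thm}
\label{rep}
For every $\Omega$ and $\eps>0$, there are an enlargement $\Omega^*=\Omega\times\Omega'$ and a fresh fair bit $R$ with the following property. For every admissible polymatroid $f$ on $\Loc(\Omega^*)$, there is a probability distribution $Q$ on $O$ such that
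\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi_{S,a}(f)=Q_S(a)$ for all $S\subseteq[n]$ and $a\in O_S$;
\item $H_Q(X|YA)-\eps\;\leq\; f(X|Y)\;\leq\; H_Q(X|Y)+\eps$ for all $X,Y\subseteq\Loc(\Omega)$.
\end{enumerate}
\end{thm}

In the proof, the probability of an event is defined as the information carried by a fresh bit which is shown only on that event. Step 3 adapts Shannon's argument for the uniqueness of the logarithm~\cite{Shannon}, and step 4 is a form of bits-back coding~\cite{HvC}.

\begin{proof}
By proposition~\ref{glue}, we may replace $f$ by an admissible polymatroid $g$ on \emph{all} variables over a seed as large as we need. Then every functional dependence holds for $g$, and sets of variables can be treated as single variables. We use boundedly many independent fresh uniform variables, each with a bounded number of values. The bounds depend only on $O$, $\Omega$ and $\eps$.

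Put $W=(A,\Lambda)$, where $\Lambda\in\Omega$ is the original seed, and $\hat g=g(\,\cdot\,|W)$. For a fresh variable $V$ and $E\subseteq O\times\Omega$, let $V^E$ equal $V$ if $W\in E$, and a blank symbol otherwise. We write $V^w$ when $E=\{w\}$. By~\eqref{seed}, $\hat g(V)=H(V)$. Since $V^E$ is a function of $V$ and $W$, independent fresh variables $V_1,\dots,V_k$ satisfy
\begin{equation}
\label{additive}
\hat g\bigl(V_1^{E_1}\dots V_k^{E_k}\bigr)=\sum_j\hat g\bigl(V_j^{E_j}\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 1:} \emph{Construction of $Q$.}

For each number of values $d$ that occurs, reserve a fresh uniform variable $U_d\in\Z_d$ which is used for nothing else. Let $V\in\Z_d$ be fresh, uniform and independent of $U_d$. Any two of $V$, $U_d$ and $V+U_d$ are independent and determine the third. By~\eqref{additive},
$$
\hat g(V^w)+\hat g\bigl((V+U_d)^w\bigr)=\hat g(U_d^w)+\hat g\bigl((V+U_d)^w\bigr).
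$$
So $\gamma_w(d):=\hat g(V^w)$ does not depend on the choice of $V$.

Let $V_w$, for $w\in O\times\Omega$, be independent fresh variables, with $V_w$ uniform on $\{1,\dots,d_w\}$. Given $W$, the selected variable $V_W$ and the family $(V_w^w)_w$ determine each other. Hence
\begin{equation}
\label{select}
\hat g(V_W)=\sum_w\gamma_w(d_w).
\end{equation}
If all $d_w=2$, then $V_W$ is a fair bit for every $a$, and (A2) gives $\sum_w\gamma_w(2)\leq1$. On the other hand,
$$
1=\hat g(R)=\hat g\bigl((R^w)_w\bigr)\leq\sum_w\gamma_w(2).
$$
So equality holds. Therefore $\mu(w):=\gamma_w(2)$ is a probability distribution on $O\times\Omega$, and $\hat g$ is additive on the family $(R^w)_w$. In particular,
\begin{equation}
\label{measure}
\hat g(R^E)=\mu(E)\qquad\textrm{for all }E\subseteq O\times\Omega.
\end{equation}
Let $Q$ be the marginal of $\mu$ on $O$.

\smallskip
\noindent\textbf{Step 2:} \emph{Proof of \textup{(a)}.}

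Let $E$ be the event $A_S\neq a$. Given $A_S$, the family $(R\cdot\mathbf 1[A_i\neq a_i])_{i\in S}$ and the variable $R^E$ determine each other. Moreover $A_SR\to R^E$ and $I_g(R:W|A_S)=0$, so that $g(R^E|A_S)=\hat g(R^E)$. By~\eqref{measure},
$$
\pi_{S,a}(g)=g(R|A_S)-g(R^E|A_S)=1-\mu(E)=Q_S(a).
$$

\smallskip
For (b), let $\delta>0$ be a number to be chosen in step 5, and put $D=|O\times\Omega|$. Fix positive integers $b$ and $k$ with $\log(1+D/b)+1/k\leq\delta$.

\smallskip
\noindent\textbf{Step 3:} \emph{For $d\leq b+1$, we have $\gamma_w(d)\geq\mu(w)(\log d-1/k)$.}

The function $\gamma_w$ is monotone. Indeed, let $d\leq d'$, let $V$ be uniform on a $d$-element subset of $\Z_{d'}$, and let $V'$ be independent and uniform on $\Z_{d'}$. Then
$$
\gamma_w(d)=\hat g\bigl(V^w\,\big|\,(V')^w\bigr)=\hat g\bigl((V+V')^w\,\big|\,(V')^w\bigr)\leq\gamma_w(d').
$$
By~\eqref{additive}, $\gamma_w$ turns products into sums. Thus
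$$
k\,\gamma_w(d)=\gamma_w(d^k)\geq\gamma_w\bigl(2^{\lfloor k\log d\rfloor}\bigr)\geq\mu(w)(k\log d-1).
$$

\smallskip
\noindent\textbf{Step 4:} \emph{For all $X,Y\in\All(\Omega)$, we have $g(X|Y)\leq H_\mu(X|Y)+\delta$.}

Let $\mu(x|y)$ be the conditional distribution of $X$ given $Y=y$, chosen arbitrarily when $y$ has probability zero. Put $d_{x,y}=\lfloor b\,\mu(x|y)\rfloor+1$, so that $d_{x,y}\geq b\,\mu(x|y)$ and $\sum_xd_{x,y}\leq b+D$. Take the variables $V_w$ of~\eqref{select} with $d_w=d_{X(w),Y(w)}$. Order the values of $X$, and set
$$
Z=V_W+\sum_{x<X}d_{x,Y}\ \in\ \{1,\dots,b+D\}.
$$
With a further fresh uniform $V'\in\Z_{b+D}$, equation~\eqref{seed} and (A2) give
$$
g(Z)=g(Z|V')=g(Z+V'|V')\leq\log(b+D).
$$
Given $Y$, the variable $Z$ and the pair $(X,V_W)$ determine each other. By~\eqref{select} and step 3,
\begin{align*}
\log(b+D)\geq g(Z|Y)&=g(X|Y)+g(V_W|XY)\\
&\geq g(X|Y)+\hat g(V_W)\geq g(X|Y)+\log b-H_\mu(X|Y)-1/k .
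\end{align*}
This is the claim.

\smallskip
\noindent\textbf{Step 5:} \emph{Proof of \textup{(b)}.}

Since $g(\Lambda|A)=\log|\Omega|$, step 4 gives $\log|\Omega|-H_\mu(\Lambda|A)\leq\delta$. The left side is the relative entropy of $\mu$ with respect to the product of $Q$ and the uniform distribution. By Pinsker's inequality and the uniform continuity of entropy on a finite set, we can choose $\delta\leq\eps/4$, depending only on $D$ and $\eps$, so that $|H_\mu(X|Y)-H_Q(X|Y)|\leq\eps/4$ for all $X,Y\in\All(\Omega)$. Then
$$
g(X|Y)\leq H_Q(X|Y)+\eps/2 .
$$
This is the upper bound. Applying it to the last two terms in
$$
g(X|Y)\geq g(X|YA)=g(\Lambda|A)-g(Y|A)-g(\Lambda|XYA)
$$
gives $g(X|Y)\geq H_Q(X|YA)-\eps$.
\end{proof}

\section{Completeness for marginal problems}
\label{completeness}

In this section, $\M$ contains all singletons. This loses nothing, since a variable in no context can be dropped. We fix $\Omega$ to be the enlargement which theorem~\ref{rep} provides for the one-point seed and $\eps=1$. It depends only on the alphabets, and not on $\M$ or $P$.

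By a \emph{Bell inequality} we mean any inequality
$$
\beta(P):=\sum_{S\in\M}\sum_{a\in O_S}\beta_{S,a}\,P_S(a)\;\geq\;0
$$
valid for all non-contextual models. The term $S=\emptyset$ supplies a constant. The non-contextual models form a polytope, so every contextual model violates a Bell inequality.

\begin{prop}
\label{bell}
For every Bell inequality $\beta$, there are a constant $c\geq0$ and a linear functional $\Phi$, involving only contexts of $\M^\Omega$, such that
\begin{equation}
\label{bellshannon}
\Phi(f)+c\,I_f(A:\Lambda)\geq0
\end{equation}
is a Shannon-type inequality and $\Phi(h_P^\Omega)=\beta(P)$ for every marginal model $P$.
\end{prop}

\begin{proof}
Put $\ell(f)=\sum_{S,a}\beta_{S,a}\pi_{S,a}(f)$. By theorem~\ref{rep}(a), $\ell$ is nonnegative on the admissible polymatroids, which form a non-empty polyhedron. The affine Farkas lemma gives an identity
$$
\ell(f)=\sigma(f)+\kappa+\psi(f)-c\,I_f(A:\Lambda).
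$$
Here $\sigma$ is linear and nonnegative on all polymatroids, $\kappa\geq0$ is a constant, and $\psi$ is a linear combination of the affine functions defining (A1)--(A3). We may take $c\geq0$, since a positive multiple of $I_f(A:\Lambda)$ can be moved into $\sigma$. Define
$$
\Phi(f):=\ell(f)-\psi(f)-\kappa+\kappa f(R)=\sigma(f)+\kappa f(R)-c\,I_f(A:\Lambda).
$$
The second expression shows that $\Phi$ is linear and that~\eqref{bellshannon} is Shannon-type. The first shows that $\Phi$ involves only contexts. Finally, $\psi(h_P^\Omega)=0$ by remark~\ref{automatic}, and $h_P^\Omega(R)=1$. So $\Phi(h_P^\Omega)=\beta(P)$ by~\eqref{piP}.
\end{proof}

\begin{thm}
\label{main}
For every marginal model $P$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is non-contextual.
\item $h_P^\Omega$ extends to a polymatroid $f$ with $I_f(A:\Lambda)=0$.
\item For every $N$, the entropies of the processed model $P^{\Omega^N}$ satisfy all Shannon-type inequalities of their marginal scenario.
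\end{enumerate}
\end{thm}

\begin{proof}
If $Q$ is a joint distribution for $P$, then $H_Q$ witnesses (ii) and (iii). The polymatroid in (ii) is admissible by remark~\ref{automatic}. So theorem~\ref{rep}(a) and~\eqref{piP} show that (ii) implies (i).

It remains to show that (iii) fails if $\beta(P)<0$ for some Bell inequality $\beta$. Write the seed in $\Omega^N$ as $(\Lambda_1,\dots,\Lambda_N)$, and let $\Phi_j$ be the functional of proposition~\ref{bell} formed with the seed $\Lambda_j$. Every polymatroid satisfies
$$
\sum_jf(\Lambda_j|A)\geq f(\Lambda_1\dots\Lambda_N|A)\geq f(\Lambda_1\dots\Lambda_N)-\sum_if(A_i).
$$
Adding the $N$ copies of~\eqref{bellshannon} therefore gives the Shannon-type inequality
\begin{equation}
\label{unconditional}
\sum_{j=1}^N\Phi_j(f)+c\,\Bigl(\sum_{j=1}^Nf(\Lambda_j)-f(\Lambda_1\dots\Lambda_N)+\sum_{i=1}^nf(A_i)\Bigr)\geq0 .
\end{equation}
It involves only contexts. On the processed model, its left side equals
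$$
N\beta(P)+c\sum_iH(A_i),
$$
which is negative once $N>c\log|O|/|\beta(P)|$.
\end{proof}

Fritz and Chaves found a model whose contextuality is detected by a non-Shannon-type inequality and by no Shannon-type inequality~\cite[Sec.~7]{FC}. Theorem~\ref{main} shows that this distinction disappears after processing. They also proved that Shannon-type inequalities for differential entropy detect nothing~\cite[Sec.~6]{FC}. With discrete processing, the opposite is true.

\begin{cor}
\label{continuous}
Let $P$ be a contextual marginal model of real-valued variables. Then some finite-valued local functions of these variables and of a finite seed violate a Shannon-type inequality.
\end{cor}

\begin{proof}
Round each variable down to a multiple of $2^{-k}$ and clip it to $[-k,k]$. Suppose that the resulting model has a joint distribution $Q^k$ for every $k$. For $S\in\M$, the marginals $Q^k_S$ converge weakly to $P_S$. As $\M$ contains the singletons, the sequence $(Q^k)$ is tight, and a limit point is a joint distribution for $P$. This is impossible. So one of the rounded models is contextual, and theorem~\ref{main} applies to it.
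\end{proof}

\section{Conditional independence constraints}
\label{independence}

Now let $\M$ be any marginal scenario, and let $\J$ be a finite set of triples $(S,S',S'')$ of subsets of $[n]$. A \emph{solution} of $(P,\J)$ is a distribution $q$ on $O$ with $q_S=P_S$ for $S\in\M$ and $I_q(A_S:A_{S'}|A_{S''})=0$ for each triple in $\J$. The solutions are the zeros of the continuous function
$$
\Delta(q)=\sum_{S\in\M}\|q_S-P_S\|_2^2+\sum_{(S,S',S'')\in\J}I_q(A_S:A_{S'}|A_{S''}).
$$
The set of solvable $P$ is in general not convex, so Bell inequalities no longer suffice.

\subsection{Shuffled samples}

The two bounds on $f(X)$ in theorem~\ref{rep}(b) differ by $I_Q(X:A)+2\eps$. They nearly determine $f(X)$ when $X$ reveals little about the data. A shuffled sample is of this kind, since it reveals only the empirical distribution. The passage to type classes below is the one used by Chan and Yeung~\cite{CY} to relate entropies to groups.

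Fix $m\geq1$. Let site $i$ hold a sample $(A_i^1,\dots,A_i^m)$, so that its alphabet is $O_i^m$. The marginal model of $m$ independent trials is $P^m=(P_S^{\otimes m})_{S\in\M}$. Take as seed a uniformly random permutation $\Pi$ of $[m]$, and define the local variables
$$
B_i=\bigl(A_i^{\Pi(1)},\dots,A_i^{\Pi(m)}\bigr).
$$
Let $\Omega_m$ be the enlargement of this seed given by theorem~\ref{rep} with $\eps=1$. Let $\tau$ be the empirical distribution on $O$ of the $m$ trials, and put
$$
\eta_m=|O|\log(m+1)+1 .
$$

\begin{lem}
\label{shuffle}
Let $f$ be admissible on $\Loc(\Omega_m)$, and let $Q$ be the distribution on $O^m$ given by theorem~\ref{rep}. Then for all $S\subseteq[n]$,
$$
\bigl|\,f(B_S)-m\,\mathbb E_Q H(\tau_S)\,\bigr|\leq\eta_m .
$$
\end{lem}

\begin{proof}
We use two standard bounds~\cite[Ch.~11]{CT}. There are at most $(m+1)^{|O|}$ values of $\tau$. The logarithm of the number of sequences with empirical distribution $\tau_S$ lies between $mH(\tau_S)-|O|\log(m+1)$ and $mH(\tau_S)$. Given the unshuffled sample, $B_S$ is uniform on these sequences. Hence
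\begin{align*}
H_Q(B_S|A^1\dots A^m)&\geq m\,\mathbb E_QH(\tau_S)-|O|\log(m+1),\\
H_Q(B_S)\leq H_Q(\tau)+H_Q(B_S|\tau)&\leq m\,\mathbb E_QH(\tau_S)+|O|\log(m+1).
\end{align*}
Now apply theorem~\ref{rep}(b) with $Y=\emptyset$.
\end{proof}

Shuffling independent trials does not change their distribution. So the shuffled sample must obey the same independence relations as a single trial.

\begin{defn}
The pair $(P,\J)$ \emph{passes the Shannon test of level $m$} if $h_{P^m}^{\Omega_m}$ extends to an admissible polymatroid $f$ with
$$
I_f(B_S:B_{S'}|B_{S''})=0\qquad\textrm{for all }(S,S',S'')\in\J .
$$
\end{defn}

This is a finite linear program. If $\M$ contains all singletons, then (A1)--(A3) are automatic. The test is then exactly the polymatroid extension problem with independence constraints of~\cite[Sec.~4]{FC}, applied to the processed model. For a hidden variable, which lies in no context, (A1) and (A2) are additional linear constraints. They hold whatever the distribution of that variable is.

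\begin{thm}
\label{cithm}
The pair $(P,\J)$ has a solution if and only if it passes the Shannon tests of all levels. If it passes the test of level $m$, then
\begin{equation}
\label{rate}
\min_q\Delta(q)\leq\frac{|\M|+4|\J|\,\eta_m}{m}.
\end{equation}
\end{thm}

\begin{proof}
If $q$ is a solution, then $f=H_{q^{\otimes m}}$ passes the test of level $m$, because $B$ has distribution $q^{\otimes m}$.

Conversely, let $f$ pass this test, and let $Q$ be as in lemma~\ref{shuffle}. For $S\in\M$, theorem~\ref{rep}(a) and~\eqref{piP} give $Q_S=P_S^{\otimes m}$. Thus $\mathbb E_Q\|\tau_S-P_S\|_2^2\leq1/m$. For a triple in $\J$, apply lemma~\ref{shuffle} to the four terms of $I_f(B_S:B_{S'}|B_{S''})=0$. This gives
$$
\mathbb E_Q\,I_\tau(A_S:A_{S'}|A_{S''})\leq4\eta_m/m .
$$
So $\mathbb E_Q\Delta(\tau)$ is at most the right side of~\eqref{rate}, which proves~\eqref{rate}. The minimum exists by compactness. If all tests are passed, it is zero.
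\end{proof}

\subsection{Applications}

\begin{ex}[Bilocality]
In the bilocality scenario~\cite{BGP}, there is one variable for each setting of each of three parties. One asks for a joint distribution in which the variables of the first party are jointly independent of those of the third. Here $\J$ has one element, and every variable lies in a context. By theorem~\ref{cithm}, every non-bilocal model is detected by Shannon-type inequalities and independence constraints alone, after processing finitely many trials.
\end{ex}

\begin{ex}[Bayesian networks]
Let $\M$ consist of all sets of observed nodes of a directed acyclic graph, and let $\J$ list its local Markov conditions. Theorem~\ref{cithm} then gives a complete hierarchy for compatibility with the graph, for any given finite alphabets of the hidden nodes.

Suppose that the hidden nodes have no parents, as in the common ancestor problem of~\cite[Sec.~4]{FC}. This can always be arranged without changing the observed model~\cite{Evans}. Then finite alphabets are no restriction, by the argument of~\cite{RGW}. The observed distribution is an average over the values of any one hidden node. By Carath\'eodory's theorem, that node needs no more values than there are observed joint outcomes, and the hidden nodes can be reduced one after another.
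\end{ex}

Finally, consider an inequality $\sum_Sc_SH(A_S)\geq0$ which is not Shannon-type. For independent trials we have $H(B_S)=mH(A_S)$. So the next statement derives the inequality from the polymatroid axioms and (A1)--(A4), up to an error $O(\log m/m)$.

\begin{cor}
The inequality $\sum_Sc_SH(A_S)\geq0$ holds for all distributions on $O$ if and only if, for every $m$, every admissible $f$ on $\Loc(\Omega_m)$ satisfies
$$
\sum_Sc_Sf(B_S)\geq-\eta_m\sum_S|c_S| .
$$
\end{cor}

\begin{proof}
If the inequality holds, apply it to $\tau$, take expectations and use lemma~\ref{shuffle}. For the converse, take $f=H_{q^{\otimes m}}$, divide by $m$, and let $m\to\infty$.
\end{proof}

The error depends on $|O|$. We make no claim about the entropy cone for unbounded alphabets.

\section{Processing within a fixed scenario}
\label{splitting}

The operations considered in~\cite{Chaves,VC} return a model in the original scenario, while ours replace each variable by many. We now show that no completeness theorem of the former kind holds in general. This remains so with arbitrary output alphabets, many trials and non-Shannon-type inequalities.

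Consider the Bell scenario with variables $A_0,A_1$ for one party and $C_1,C_2,C_3$ for the other. Its maximal contexts are the six pairs $\{A_x,C_y\}$. By a \emph{processing within the scenario}, we mean new finite-valued variables $A'_0,A'_1,C'_1,C'_2,C'_3$ of the following form. Each $A'_x$ is a function of a seed and of $m$ trials of one of $A_0,A_1$, and the seed may decide which one. Each $C'_y$ is formed likewise from one of $C_1,C_2,C_3$.

Define a model $P_p$ as follows. The variable $A_x$ is uniform on the three-bit strings of parity $x$. The variable $C_y$ is the $y$-th bit of $A_x$, flipped independently with probability $p$. This is a noisy version of the $2\times3$ magic rectangle; the quantum strategy below, built from the CHSH game, follows~\cite{AW}.

\begin{prop}
For $p<1/6$, the model $P_p$ is contextual. For $p=\tfrac23\sin^2(\pi/8)<1/6$, it has a quantum realization. For every $p$, every processing of $P_p$ within the scenario has the same entropies as some non-contextual model.
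\end{prop}

\begin{proof}
Strings of different parity differ in some position $y$, and $C_y$ cannot agree with both. In a joint distribution, one of the six equalities therefore always fails, which forces $6p\geq1$.

For the quantum realization, the parties share a fair bit $z$ and play the CHSH game optimally. The first party uses the input $x+z$, obtains the bit $\alpha$, and outputs $(\alpha,\ \alpha+x+z,\ z)$. For $y=1,2$, the second party uses the input $y-1$ and outputs the result. For $y=3$, it outputs $z$. The string is uniform among those of parity $x$ and is independent of the error event. The error probability is $\sin^2(\pi/8)$ for $y=1,2$ and zero for $y=3$. A shared random permutation of the three positions gives $P_p$.

For the last claim, note first that $P_p$ becomes non-contextual when any one $C_y$ is deleted. Indeed, choose the bits in the other two positions uniformly, complete them to one string of each parity, and add independent noise to obtain the two remaining variables. For a fixed value of the seed, two processed variables $C'_y,C'_{y'}$ read at most two of $C_1,C_2,C_3$. Hence the processed model is also non-contextual on each set $\{A'_0,A'_1,C'_y,C'_{y'}\}$.

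Let $J_y$ be the set of values $f(A'_0A'_1)$ taken by the polymatroids $f$ on $\{A'_0,A'_1,C'_y\}$ which extend the given entropies. Each $J_y$ is an interval, and any two of them meet by the previous paragraph. So all three have a common point. Choose three polymatroids $f_y$ with this common value.

Every polymatroid $f$ on three elements agrees, on singletons and pairs, with the measure of unions of three sets. To see this, write $I_{ij}=I_f(i:j)$ and $w=\min I_{ij}$, and give the regions of the Venn diagram the masses
$$
w_{123}=w,\qquad w_{ij}=I_{ij}-w,\qquad w_i=f(i)-I_{ij}-I_{ik}+w .
$$
We have $w_i\geq0$ by~\eqref{triangle} if $w=I_{jk}$, and by monotonicity otherwise.

Apply this to each $f_y$. The masses of the sets for $A'_0$ and $A'_1$, and that of their union, do not depend on $y$. We can therefore represent $A'_0$ and $A'_1$ by two fixed intervals of $\R$, and then each $C'_y$ by a finite union of intervals, so that the entropy of every context is the length of the corresponding union. Attach to each Venn region of these five sets an independent random variable whose entropy is the length of that region. Attach to each set the tuple of variables of the regions inside it. These five jointly distributed tuples have the required entropies.
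\end{proof}

This proves, for two and three settings, the kind of insufficiency which Vilasini and Colbeck~\cite{VC} conjectured for two settings on each side. It does not settle their conjecture.

\section{Open problems}
\label{open}

The following questions are left open by our proofs.

\medskip
Size of the processing:

\begin{enumerate}[label=\arabic*.]
\item The seed in theorem~\ref{main} is computable from the alphabets. However, each merging of two sites exponentiates its size a bounded number of times, which gives a tower of height linear in $n$. How many local variables are really needed?
\item What is the smallest constant $c$ in proposition~\ref{bell}? It governs the number of repetitions in~\eqref{unconditional}.
\end{enumerate}

Restricted kinds of processing:

\begin{enumerate}[resume,label=\arabic*.]
\item For which marginal scenarios does processing within the scenario suffice? For cycles with more than two outcomes, this is a question of Chaves~\cite{Chaves}.
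\item Our inequalities contain joint entropies of several functions of one outcome. Does theorem~\ref{main} remain true for Bell scenarios if these functions are treated as separate, incompatible settings?
\item Theorem~\ref{cithm} processes the hidden variables of a Bayesian network as well as the observed ones. Which incompatible distributions are detected if only the observed variables are processed?
\end{enumerate}

\end{document}
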